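\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On deformation quantization of $F$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product and the bracket of vector fields on an $F$-manifold satisfy the identities of a semiclassical limit of pre-Lie algebras. We show that the corresponding analog of Kontsevich's quantization theorem is false. To each Belyi map of the projective line we attach a generically semisimple $F$-manifold of dimension three, and we prove that it can be quantized if and only if the map is Galois. As an application, we disprove the existence conjecture of David--Hertling on meromorphic connections and flat structures over $F$-manifolds. We also quantize all germs of $F$-manifolds whose spectrum has at most hypersurface singularities, so our examples have the smallest possible dimension.
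\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

$F$-manifolds were introduced by Hertling--Manin (\cite{HM}) to describe what is left of a Frobenius manifold once its metric is forgotten. They appear in singularity theory, in quantum cohomology and in the theory of integrable systems (\cite{Hertling, Manin, LP}). By definition, an $F$-manifold is a complex manifold $M$ whose tangent bundle carries a holomorphic commutative and associative product $\circ$, with unit $e$, such that
\begin{equation}\label{HM}
\Lie_{X\circ Y}(\circ)=X\circ \Lie_Y(\circ)+Y\circ \Lie_X(\circ).
\end{equation}

Dotsenko (\cite{Dotsenko}) found the algebraic meaning of (\ref{HM}): the structure formed by the product and the bracket of vector fields is related to pre-Lie algebras in the way Poisson algebras are related to associative algebras. The resulting notion of deformation quantization was formulated and studied by Liu--Sheng--Bai (\cite{LSB}). A germ of $F$-manifold will be called
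\begin{itemize}
\item \textit{quantizable}, if the product $\circ$ on vector fields has a formal pre-Lie deformation $\star$ with $X\star Y-Y\star X=\hbar[X,Y]+O(\hbar^2)$;
\item \textit{flat}, if it admits a flat torsion-free connection $\nabla$ for which $(\nabla_X\circ)(Y,Z)$ is symmetric in $X,Y,Z$ (cf.\ \cite{Manin}).
\end{itemize}
Flat germs are quantizable, with $X\star Y=X\circ Y+\hbar\nabla_XY$. Since every Poisson manifold can be quantized (\cite{Kontsevich}), the basic question is whether every $F$-manifold can be, at least locally.

Large classes of $F$-manifolds are known to be flat. These include the semisimple ones, those coming from hypersurface singularities (see \cite{Hertling}), the orbit spaces of well-generated reflection groups (\cite{KMS}) and the regular ones (\cite{DHreg}). In \cite{DH}, David--Hertling conjectured that every irreducible germ of a generically semisimple $F$-manifold with Euler field is induced by a certain type of meromorphic connection, called a $(TE)$-structure, from which flat structures are obtained. They proved this in dimension two.

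In this note we answer the quantization question in the negative and disprove that conjecture. Recall that a rational function $\varphi:\bP^1\to\bP^1$ is a \emph{Belyi map} if it is unramified outside the fibers over $0,1,\infty$. Write $\varphi=(f_1-f_2)/(f_1-f_3)$, with $f_a(x,y)$ homogeneous of degree $\deg\varphi$. We will see that the three functions $t+f_a(x,y)$ are canonical coordinates for an $F$-manifold structure on $\bC^3$, which we denote by $M_\varphi$. Our main result is the following.

\begin{theorem}\label{main}
Let $\varphi:\bP^1\to\bP^1$ be a Belyi map of degree at least two. Then the germ $(M_\varphi,0)$ is an irreducible, generically semisimple $F$-manifold with Euler field, and the following conditions are equivalent:
\begin{enumerate}
\item $(M_\varphi,0)$ is flat;
\item $(M_\varphi,0)$ is quantizable;
\item $(M_\varphi,0)$ is quantizable modulo $\hbar^3$;
\item $\varphi$ is a Galois covering.
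\end{enumerate}
\end{theorem}

The Galois coverings of the sphere by itself are the cyclic and dihedral ones and those of the three Platonic groups. Every other Belyi map thus gives a counterexample, and there are such maps in each degree at least three. The simplest counterexample is $\bC^3$ with unit $e=\partial_t$ and
\begin{equation}\label{example}
\partial_x\circ\partial_x=4x^2\partial_y+4x^4e,\qquad
\partial_x\circ\partial_y=-2xy\,\partial_y,\qquad
\partial_y\circ\partial_y=(y^2-x^2)\,\partial_y .
\end{equation}

The proof has three parts. We do not ask the coefficients of $\star$ to be differential operators, so we first show, by a homological argument, that the term of order $\hbar$ can be turned into a connection up to any prescribed order at the origin. Next, we evaluate the equation of order $\hbar^2$ on the syzygies of the algebra of vector fields. This eliminates the unknown second coefficient of $\star$ and leaves a constraint on the curvature of the connection. Finally, for $M_\varphi$, we show that this constraint holds exactly when the ramification indices of $\varphi$ are constant along each fiber.

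We complement Theorem \ref{main} in two directions. A germ whose analytic spectrum has at most hypersurface singularities is always quantizable (Theorem \ref{positive}). This covers all germs of dimension at most two. In dimension three it covers every tangent algebra except $\bC[p,q]/(p,q)^2$, which is that of $(M_\varphi,0)$. In dimension four, on the other hand, quantization can already fail modulo $\hbar^2$ (Theorem \ref{firstorder}). For the local classification of three-dimensional $F$-manifolds, we refer to Basalaev--Hertling (\cite{BH}).

Here is the plan of the note. In $\S$\ref{sec:quant}, we define quantization and relate it to connections. The obstruction is derived in $\S$\ref{sec:obstruction}. In $\S$\ref{sec:belyi}, we construct $M_\varphi$, and in $\S$\ref{sec:proof} we prove Theorem \ref{main}. The two complementary results are the subject of $\S$\ref{sec:range}.

\section{Pre-Lie quantization}\label{sec:quant}

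In this section, we fix notation and recall two ways in which quantizations arise.

\vspace{0.3cm}

Let $(M,0)$ be a germ of $F$-manifold of dimension $n$. We write $\cO$ for its ring of functions, $\m\subset\cO$ for the maximal ideal, and $\cT$ for the germs of vector fields. The germ is \emph{irreducible} if the algebra $T_0M$ is local, and an \emph{Euler field} is a vector field $E$ with $\Lie_E(\circ)=\circ$.

\begin{definition}[\cite{LSB}]
A \emph{quantization} of $(M,0)$ is a product
$$X\star Y=X\circ Y+\hbar\,\mu_1(X,Y)+\hbar^2\mu_2(X,Y)+\cdots$$
on $\cT[[\hbar]]$, given by $\bC$-bilinear maps $\mu_k:\cT\times\cT\to\cT$, such that $\mu_1(X,Y)-\mu_1(Y,X)=[X,Y]$ and
\begin{equation}\label{prelie}
X\star(Y\star Z)-Y\star(X\star Z)=(X\star Y-Y\star X)\star Z .
\end{equation}
If (\ref{prelie}) is only required modulo $\hbar^k$, we speak of a quantization \emph{modulo $\hbar^k$}.
\end{definition}

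For a $\bC$-linear map $g:\cT\to\cT$, put $G=\mathrm{id}+\hbar g$. Then $G^{-1}(GX\star GY)$ is again a quantization, to the same order, and its first coefficient is
\begin{equation}\label{gauge}
\mu_1(X,Y)+g(X)\circ Y+X\circ g(Y)-g(X\circ Y).
\end{equation}
We call this a \emph{gauge transformation}.

\subsection{Connections}
To a torsion-free connection $\nabla$ we associate the tensor
\begin{align*}
\Theta^\nabla(X,Y,Z)&\coloneqq(\nabla_X\circ)(Y,Z)-(\nabla_Y\circ)(X,Z)\\
&=\nabla_X(Y\circ Z)+X\circ\nabla_YZ-\nabla_Y(X\circ Z)-Y\circ\nabla_XZ-[X,Y]\circ Z .
\end{align*}
For the product $X\circ Y+\hbar\nabla_XY$, the terms of order $\hbar$ and $\hbar^2$ in (\ref{prelie}) say that $\Theta^\nabla$ and the curvature of $\nabla$ vanish. Hence flat germs are quantizable. For a symmetric bilinear map $S$ on $\cT$, let
$$\delta S(X,Y,Z)\coloneqq S(X,Y\circ Z)+X\circ S(Y,Z)-S(Y,X\circ Z)-Y\circ S(X,Z).$$
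If $S$ is a tensor, then $\Theta^{\nabla+S}=\Theta^\nabla+\delta S$.

We always use coordinates $(t,x_1,\dots,x_{n-1})$ with $e=\partial_t$, and we denote by $D$ the connection for which the coordinate fields are parallel. Taking $X=Y=e$ in (\ref{HM}) gives $\Lie_e(\circ)=0$, so the structure functions of $\circ$ do not depend on $t$. It follows that
\begin{equation}\label{unit}
\Theta^D(X,Y,Z)=0\quad\text{whenever one of $X,Y,Z$ lies in $\cO e$.}
\end{equation}

\subsection{Modules}
The next lemma is a formal version of the familiar construction of flat structures from a primitive section (see \cite{Hertling, DH}).

\begin{lemma}\label{module}
Let $H$ be an $\hbar$-adically complete and torsion-free $\bC[[\hbar]]$-module. Let $\widehat X$ be $\bC[[\hbar]]$-linear operators on $H$, depending $\bC$-linearly on $X\in\cT$, with $[\widehat X,\widehat Y]=\hbar\widehat{[X,Y]}$. Assume that there is an identification $H/\hbar H\cong\cT$ under which $\widehat X$ becomes multiplication by $X$. Then $(M,0)$ is quantizable.
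\end{lemma}

\begin{proof}
Lift $e$ to $\zeta\in H$. The map $\iota:\cT[[\hbar]]\to H$, $X\mapsto\widehat X\zeta$, is the identity modulo $\hbar$, so it is bijective. Define $X\star Y\coloneqq\iota^{-1}(\widehat X\widehat Y\zeta)$. This reduces to $X\circ Y$ modulo $\hbar$. The commutation relation gives $X\star Y-Y\star X=\hbar[X,Y]$ when applied to $\zeta$, and it gives (\ref{prelie}) when applied to $\iota(Z)$.
\end{proof}

\begin{remark}\label{TE}
A $(TE)$-structure is a vector bundle on $(\bC\times M,0)$ with a flat meromorphic connection $\nabla$ such that $z\nabla_X$, for $X\in\cT$, and $z^2\nabla_{\partial_z}$ are holomorphic, where $z$ is the coordinate on $\bC$. It \emph{induces} the $F$-manifold when its Higgs field is primitive and defines the product $\circ$. This means that, along $z=0$, the operators $\pm z\nabla_X$ make the bundle a free $(\cT,\circ)$-module of rank one; the sign is a matter of convention (\cite{DH}). Completing in $z$ and taking $\hbar=\pm z$ and $\widehat X=\hbar\nabla_X$, we see from Lemma \ref{module} that such an $F$-manifold is quantizable.
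\end{remark}

\section{The obstruction}\label{sec:obstruction}

In this section, we extract from an arbitrary quantization a connection whose jet at the origin satisfies two constraints, one from each of the first two orders of (\ref{prelie}).

\subsection{The first order term}

\begin{proposition}\label{normal}
Let $\star$ be a quantization modulo $\hbar^k$, with $k\geq2$, and let $N\geq1$. After a gauge transformation, there is a symmetric $\cO$-bilinear map $\Gamma:\cT\times\cT\to\cT$ with $\Gamma(e,\cdot)=0$ such that
$$\mu_1(X,Y)\equiv D_XY+\Gamma(X,Y)\pmod{\m^N\cT},\qquad X,Y\in\cT .$$
Moreover,
\begin{equation}\label{first}
\Theta^D+\delta\Gamma\equiv0\pmod{\m^N\cT}.
\end{equation}
\end{proposition}

\begin{proof}
The $\bC$-bilinear map $S\coloneqq\mu_1-D$ is symmetric, and the term of order $\hbar$ in (\ref{prelie}) reads
\begin{equation}\label{firstS}
\Theta^D+\delta S=0 .
\end{equation}
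Put $\cT_N\coloneqq\cT/\m^N\cT$, and equip $\widetilde\cT\coloneqq\cT\oplus\cT_N\tau$ with the commutative product
$$(X+U\tau)(Y+V\tau)=X\circ Y+\big(X\circ V+Y\circ U+S(X,Y)\big)\tau .$$
For elements $\widetilde X,\widetilde Y,\widetilde Z$ lying over $X,Y,Z$, equation (\ref{firstS}) gives
$$\widetilde X(\widetilde Y\widetilde Z)-\widetilde Y(\widetilde X\widetilde Z)=-\Theta^D(X,Y,Z)\,\tau .$$
By (\ref{unit}), associativity therefore holds for every triple one of whose members lies over $\cO e$. Taking $X=Z=e$ in (\ref{firstS}), we find $S(e,Y)=Y\circ S(e,e)$, so $e-S(e,e)\tau$ is a unit of $\widetilde\cT$.

Let $P\coloneqq\bC[t,x_1,\dots,x_{n-1}]$, and let $\n\subset P$ be the ideal of the origin. Choose lifts of $te,x_1e,\dots,x_{n-1}e$ to $\widetilde\cT$. By the previous paragraph, they make $\widetilde\cT$ a $P$-module with a $P$-bilinear product. The module $\cT$ is flat over $P$ and $\n^N$ annihilates $\cT_N$, so the sequence
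$$0\longrightarrow\cT_N\tau\longrightarrow\widetilde\cT/\n^N\widetilde\cT\longrightarrow\cT_N\longrightarrow0$$
is exact, and $\widetilde\cT$ is its pullback along $\cT\to\cT_N$. Now $\cT_N$ is a free module over $P/\n^N=\cO/\m^N$, with a basis containing $e$. Hence the sequence has an $\cO$-linear splitting which takes $e$ to the unit. The failure of this splitting to be multiplicative is a symmetric $\cO$-bilinear map $\cT_N\times\cT_N\to\cT_N$ vanishing on $e$. We let $\Gamma$ be a lift of it with the same properties.

The pullback of the splitting has the form $X\mapsto X+g(X)\tau$. Lift $g$ to a $\bC$-linear endomorphism of $\cT$. By construction,
$$S(X,Y)+g(X)\circ Y+X\circ g(Y)-g(X\circ Y)\equiv\Gamma(X,Y)\pmod{\m^N\cT}.$$
In view of (\ref{gauge}), this proves the first claim. Equation (\ref{first}) is then (\ref{firstS}) for the transformed product.
\end{proof}

\subsection{Syzygies and curvature}
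A $2\times3$ matrix of vector fields whose minors vanish yields a combination of instances of (\ref{prelie}) from which $\mu_2$ drops out.

\begin{proposition}\label{syzygy}
In the situation of Proposition \ref{normal}, assume that $k\geq3$, and let $R$ be the curvature of $D+\Gamma$. Let $\chi$ be a homomorphism from $(\cT,\circ)$ to a commutative $\bC$-algebra which vanishes on $\m^{N-1}\cT$. If $X_i,Z_i\in\ker\chi$, $i=1,2,3$, satisfy $X_i\circ Z_j=X_j\circ Z_i$ for all $i,j$, then
$$\chi\big(R(X_1,X_2)Z_3+R(X_2,X_3)Z_1+R(X_3,X_1)Z_2\big)=0 .$$
\end{proposition}

\begin{proof}
The term of order $\hbar^2$ in (\ref{prelie}) is
\begin{multline*}
\mu_1(X,\mu_1(Y,Z))-\mu_1(Y,\mu_1(X,Z))-\mu_1([X,Y],Z)+\mu_2(X,Y\circ Z)-\mu_2(Y,X\circ Z)\\
=Y\circ\mu_2(X,Z)-X\circ\mu_2(Y,Z)+\big(\mu_2(X,Y)-\mu_2(Y,X)\big)\circ Z .
\end{multline*}
A covariant derivative maps $\m^N\cT$ into $\m^{N-1}\cT$, so the first three terms add up to $R(X,Y)Z$ modulo $\m^{N-1}\cT$. For $X,Y,Z\in\ker\chi$, the right-hand side lies in $\ker\chi$. Writing $B\coloneqq\chi\mu_2$, we obtain
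$$\chi(R(X,Y)Z)=B(Y,X\circ Z)-B(X,Y\circ Z).$$
The expression in the statement is therefore the sum of $B(X_i,\,X_l\circ Z_j-X_j\circ Z_l)$ over the cyclic permutations $(i,j,l)$ of $(1,2,3)$. Each of these terms is zero.
\end{proof}

\section{The $F$-manifold of a Belyi map}\label{sec:belyi}

In this section, we construct $M_\varphi$ and determine when its coordinate connection makes it flat.

\subsection{Construction}
Functions $u_1,\dots,u_n$ with independent differentials define an $F$-manifold structure. If $e_1,\dots,e_n$ is the frame dual to the $du_a$, the product is $e_a\circ e_b=\delta_{ab}e_a$; equivalently, $(X\circ Y)(u_a)=X(u_a)Y(u_a)$. Such a structure is called \emph{semisimple}, and the $u_a$ are its \emph{canonical coordinates}.

Let $\varphi$ be a Belyi map of degree $r\geq2$. Choose homogeneous polynomials $f_1,f_2,f_3\in\bC[x,y]$ of degree $r$ such that $\varphi=f_{12}/f_{13}$, where $f_{ab}\coloneqq f_a-f_b$. The polynomials $f_{12},f_{23},f_{13}$ are pairwise coprime, and they define the fibers of $\varphi$ over $0,1,\infty$. On $\bC^3$, put
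$$u_a\coloneqq t+f_a(x,y),\qquad du_1\wedge du_2\wedge du_3=J\,dt\wedge dx\wedge dy .$$
Up to sign, $J$ is the Jacobian of $(f_{12},f_{13})$. It has degree $2r-2$ and defines the ramification divisor of $\varphi$. Thus $J$ vanishes to order $m-1$ along a linear factor of multiplicity $m$ of some $f_{ab}$. By the Belyi condition, it has no zeros on $U\coloneqq\{f_{12}f_{13}f_{23}\neq0\}$. We write $\varepsilon\coloneqq x\partial_x+y\partial_y$, and we let the indices $i,j,k,l$ run over $\{x,y\}$.

\begin{proposition}\label{construction}
The semisimple product on $U$ with canonical coordinates $u_1,u_2,u_3$ extends to an $F$-manifold structure $M_\varphi$ on $\bC^3$, with unit $\partial_t$ and Euler field $t\partial_t+\varepsilon/r$. It has the form
\begin{equation}\label{structure}
\partial_i\circ\partial_j=c_{ij}^x\,\partial_x+c_{ij}^y\,\partial_y+c_{ij}^0\,e,
\end{equation}
where $c_{ij}^l$ and $c^0_{ij}$ are homogeneous polynomials in $x,y$ of degrees $r-1$ and $2r-2$, respectively. In particular, $T_0M_\varphi\cong\bC[p,q]/(p,q)^2$, and the germ at the origin is irreducible.
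\end{proposition}

\begin{proof}
Consider a point with $(x,y)\neq0$ lying on a linear factor of multiplicity $m$ of, say, $f_{23}$. Near this point we can write $u_2=v+\xi^m$ and $u_3=v-\xi^m$, where $\xi$ is the linear factor times a unit. The Jacobian of $(u_1,v,\xi)$ is a nonzero constant times $J/\xi^{m-1}$, so these functions are local coordinates. In them, $\partial_{u_1}=e_1$, $\partial_v=e_2+e_3$ and $\partial_\xi=m\xi^{m-1}(e_2-e_3)$. Hence $\partial_{u_1}$ and $\partial_v$ are orthogonal idempotents, and
$$\partial_{u_1}\circ\partial_\xi=0,\qquad\partial_v\circ\partial_\xi=\partial_\xi,\qquad\partial_\xi\circ\partial_\xi=m^2\xi^{2m-2}\partial_v .$$
So the product is holomorphic away from the line $x=y=0$, and it extends across this line by Hartogs' theorem. The axioms hold by continuity.

The unit is $\sum_ae_a=\partial_t$, and $\sum_au_ae_a=t\partial_t+\varepsilon/r$ is an Euler field. The coefficients in (\ref{structure}) are determined by the equations $\partial_if_a\,\partial_jf_a=\sum_lc^l_{ij}\,\partial_lf_a+c^0_{ij}$. They are therefore independent of $t$ and homogeneous of the stated degrees. Being entire, they are polynomials.
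\end{proof}

Subtracting from all the $f_a$ one homogeneous polynomial $h$ of degree $r$ amounts to replacing the coordinate $t$ by $t+h$. This does not affect $M_\varphi$, but it changes the connection $D$.

\begin{remark}
For $f_1=\frac13y^3-x^2y$ and $f_2=-f_3=\frac23x^3$, we have
$$3f_{12}=(y+x)^2(y-2x),\qquad 3f_{13}=(y-x)^2(y+2x),\qquad 3f_{23}=4x^3 .$$
These fibers account for all of the ramification of a map of degree three, so $\varphi$ is a Belyi map. It is not Galois, because one fiber contains points with different ramification indices. The corresponding product is (\ref{example}). Suitably normalized Chebyshev polynomials give non-Galois Belyi maps in every degree $r\geq3$.
\end{remark}

\subsection{The coordinate connection}
We denote by $\Hess u\coloneqq D(du)$ the Hessian in the coordinates $(t,x,y)$. Notice that $\Hess u_a=\Hess f_a$.

\begin{lemma}\label{criterion}
The following conditions are equivalent:
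\begin{enumerate}
\item[(i)] $\Theta^D=0$;
\item[(ii)] $\Theta^D$ takes values in $\cO e$;
\item[(iii)] on $U$, we have $\Hess f_a(e_b,e_c)=0$ whenever $\{a,b,c\}=\{1,2,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to work on $U$. Write $D_a$ for $D_{e_a}$, and let $a,b,c$ be distinct. The idempotents commute, so $D_ae_b=D_be_a$. Since $\Hess u_a(e_b,e_c)=-du_a(D_be_c)$, condition (iii) says that $e_a\circ D_be_c=0$. We have
$$\Theta^D(e_a,e_b,e_c)=e_a\circ D_be_c-e_b\circ D_ae_c .$$
This vector has no $e_c$-component, so it vanishes if it is a multiple of $e$. Hence (ii) implies (iii).

Conversely, (iii) makes this vector zero. Using also $D_ae_a=-D_ae_b-D_ae_c$, which follows from $De=0$, we get
$$\Theta^D(e_a,e_b,e_a)=e_a\circ D_be_a-D_be_a-e_b\circ D_ae_a=-e_c\circ D_be_a+e_b\circ D_ae_c=0 .$$
As $\Theta^D$ is skew-symmetric in its first two arguments, (i) follows. Clearly (i) implies (ii).
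\end{proof}

\section{Quantization and Galois coverings}\label{sec:proof}

In this section, we prove Theorem \ref{main}.

\vspace{0.3cm}

The first assertion of the theorem is Proposition \ref{construction}. The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear from $\S$\ref{sec:quant}. Recall that $\varphi$ is Galois if and only if its ramification indices are constant on each fiber. Indeed, in the latter case $\varphi$ is a covering of an orbifold by the simply connected space $\bP^1$, so it is the universal covering. We prove (3)$\Rightarrow$(4) in Steps 1--3 and (4)$\Rightarrow$(1) in Step 4. Throughout, $\kappa\coloneqq1-1/r$.

\vspace{0.3cm}

\textit{Step 1 (The first order constraint):} Assume (3). Maps of degree two are Galois, so we may suppose that $r\geq3$. Apply Proposition \ref{normal} with $N=r-1$, and let $g_{jk}\coloneqq dt(\Gamma(\partial_j,\partial_k))$. By (\ref{structure}), all products $\partial_i\circ\partial_j$ lie in $\m^{r-1}\cT$, so (\ref{first}) gives
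\begin{equation}\label{g}
\Theta^D(\partial_x,\partial_y,\partial_k)+g_{yk}\,\partial_x-g_{xk}\,\partial_y\equiv0\pmod{\m^{r-1}\cT}.
\end{equation}
The $\partial_l$-component of the first term is $\partial_xc^l_{yk}-\partial_yc^l_{xk}$, a homogeneous polynomial of degree $r-2$ in $x,y$. Since $\Gamma$ only matters modulo $\m^{r-1}$, we may assume that the $g_{jk}$ are also homogeneous polynomials of degree $r-2$ in $x,y$. The $\partial_x$- and $\partial_y$-components of the left-hand side of (\ref{g}) then vanish identically.

\textit{Step 2 (The second order constraint):} Consider the vector fields
$$\begin{pmatrix}X_1&X_2&X_3\\Z_1&Z_2&Z_3\end{pmatrix}\coloneqq
\begin{pmatrix}\partial_x+\alpha_1e&\partial_y+\alpha_2e&\alpha_3e\\ \alpha_4e&\partial_x+\alpha_5e&\partial_y+\alpha_6e\end{pmatrix},$$
with functions $\alpha_1,\dots,\alpha_6$ to be chosen, and the minors $\Delta_{ab}\coloneqq X_a\circ Z_b-X_b\circ Z_a$. Modulo $\cO e$, we have
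\begin{align*}
\Delta_{12}&\equiv\partial_x\circ\partial_x+(\alpha_1+\alpha_5)\partial_x-\alpha_4\partial_y,\\
\Delta_{13}&\equiv\partial_x\circ\partial_y+\alpha_6\partial_x+\alpha_1\partial_y,\\
\Delta_{23}&\equiv\partial_y\circ\partial_y-\alpha_3\partial_x+(\alpha_2+\alpha_6)\partial_y .
\end{align*}
There is thus a unique choice for which the three minors lie in $\cO e$. The resulting functions are linear combinations of the $c^l_{ij}$, so they belong to $\m^{r-1}$. We now take the $\partial_x$- and $\partial_y$-components of the identities
$$X_1\circ\Delta_{23}-X_2\circ\Delta_{13}+X_3\circ\Delta_{12}=0=Z_1\circ\Delta_{23}-Z_2\circ\Delta_{13}+Z_3\circ\Delta_{12},$$
and find that all three minors vanish. (This is the classical determinantal presentation of an algebra of rank three; cf.\ \cite{Miranda}.)

By (\ref{structure}), the $\cO$-linear map $\chi:\cT\to\cO/\m^{r-2}$, $X\mapsto dt(X)$, is multiplicative, and its kernel contains the six vector fields above. Apply Proposition \ref{syzygy} to our matrix, and then to the matrix with its rows interchanged. Since $R$ is a tensor, the terms involving $\alpha_1,\dots,\alpha_6$ disappear, and we obtain
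$$dt\big(R(\partial_x,\partial_y)\partial_k\big)\in\m^{r-2},\qquad k\in\{x,y\}.$$
All values of $dt(\Gamma(\cdot,\cdot))$ lie in $\m^{r-2}$, so the part of the curvature which is quadratic in $\Gamma$ does not contribute. Hence $\partial_xg_{yk}-\partial_yg_{xk}\in\m^{r-2}$. This polynomial is homogeneous of degree $r-3$, so it is zero. Together with the symmetry of $g$, this gives $g=\Hess h$ for a homogeneous polynomial $h(x,y)$ of degree $r$.

The connection $D'\coloneqq D+(\Hess h)\,e$ is the coordinate connection of $(t+h,x,y)$. By the conclusion of Step 1, the tensor $\Theta^{D'}=\Theta^D+\delta((\Hess h)\,e)$ takes values in $\cO e$ on the triples $(\partial_x,\partial_y,\partial_k)$. By (\ref{unit}) for $D'$, it vanishes when one argument is $e$. We replace $t$ by $t+h$ and $f_a$ by $f_a-h$. After this change, the conditions of Lemma \ref{criterion} hold.

\textit{Step 3 (Ramification):} On $U$, let $\lambda_a\coloneqq dt(e_a)$. Then
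\begin{equation}\label{lambda}
\sum_a\lambda_a=1,\qquad dt=\sum_a\lambda_a\,du_a,\qquad df_a=\sum_{b\neq a}\lambda_b\,df_{ab}.
\end{equation}
For distinct $a,b,c$, the forms $df_{ab},df_{ac}$ are a basis of the span of $dx,dy$, dual to $-e_b,-e_c$. Condition (iii) of Lemma \ref{criterion} thus says that $\Hess f_a$ is a combination of $(df_{ab})^2$ and $(df_{ac})^2$. To find the coefficients, we contract with $\varepsilon$, use $\Hess f_a(\varepsilon,\cdot)=(r-1)\,df_a$, and compare with (\ref{lambda}). The result is
\begin{equation}\label{hessian}
\Hess f_a=K_a,\qquad\text{where}\quad K_a\coloneqq\kappa\sum_{b\neq a}\lambda_b\,\frac{(df_{ab})^2}{f_{ab}} .
\end{equation}
Directly from their definition, the tensors $K_a$ satisfy
\begin{equation}\label{K}
\sum_a\lambda_aK_a=0,\qquad\sum_aK_a(e_a,\cdot)=\kappa\sum_{a<b}(\lambda_a+\lambda_b)\,\frac{df_{ab}}{f_{ab}} .
\end{equation}
Jacobi's formula for the derivative of a determinant gives
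\begin{equation}\label{jacobi}
\sum_a\Hess f_a(e_a,\cdot)=\frac{dJ}{J}.
\end{equation}

Applying $D$ to the second equation of (\ref{lambda}), we get $\sum_ad\lambda_a\otimes du_a=-\sum_a\lambda_aK_a=0$. So the $\lambda_a$ are constant. Now compare the residues of (\ref{K}) and (\ref{jacobi}) along a linear factor of $f_{ab}$ of multiplicity $m$. This yields
\begin{equation}\label{indices}
\kappa(\lambda_a+\lambda_b)=1-\frac1m .
\end{equation}
Hence $m$ is the same for all linear factors of $f_{ab}$, and $\varphi$ is Galois.

\textit{Step 4 (The converse):} Assume that $\varphi$ is Galois, and let $m_{ab}$ be the common multiplicity of the factors of $f_{ab}$. Define constants $\lambda_a$ by the three equations (\ref{indices}), with $m=m_{ab}$. Computing the degree of $J$, we find
\begin{equation}\label{RH}
\sum_{a<b}\Big(1-\frac1{m_{ab}}\Big)=2\kappa,
\end{equation}
so that $\sum_a\lambda_a=1$. Replace $t$ by $\sum_a\lambda_au_a$. Then (\ref{lambda}) holds. We define $K_a$ as in (\ref{hessian}), and we claim that $T_a\coloneqq\Hess f_a-K_a$ vanishes.

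First, $T_a$ has polynomial coefficients. If $m_{ab}\geq2$, then $f_{ab}$ divides $(df_{ab})^2$. If $m_{ab}=1$, then (\ref{RH}) forces the other two multiplicities, which are at most $r$, to be equal to $r$. In that case (\ref{indices}) gives $\lambda_a=\lambda_b=0$, so no term with denominator $f_{ab}$ occurs.

Next, (\ref{lambda}) gives $T_a(\varepsilon,\cdot)=0$. Hence $T_a=\rho_a\sigma^2$, where $\sigma\coloneqq x\,dy-y\,dx$ and $\rho_a$ is zero or a homogeneous polynomial of degree $r-4$. We have $\sum_a\lambda_aT_a=0$, by (\ref{K}) and because $\sum_a\lambda_af_a=0$. We also have $\sum_aT_a(e_a,\cdot)=0$, by (\ref{K}), (\ref{jacobi}) and the choice of the $\lambda_a$. These two identities say that the vector field $\sum_a\rho_ae_a$ is annihilated by $dt$ and by $\sigma$. It therefore equals $\rho\,\varepsilon/r$ for a rational function $\rho$, which means that $\rho_a=\rho f_a$. Since $\rho f_{12}$ and $\rho f_{13}$ are polynomials and $f_{12},f_{13}$ are coprime, $\rho$ is a polynomial. It is homogeneous of degree $-4$, so $\rho=0$. This proves the claim.

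Finally, $K_a(e_b,e_c)=0$ for distinct $a,b,c$. By Lemma \ref{criterion}, $\Theta^D=0$, so $M_\varphi$ is flat. The proof of Theorem \ref{main} is complete. \qed

\vspace{0.3cm}

Combining the theorem with Remark \ref{TE}, we obtain counterexamples to the existence conjecture of \cite{DH}.

\begin{corollary}
If the Belyi map $\varphi$ is not Galois, then $(M_\varphi,0)$ is an irreducible germ of a generically semisimple $F$-manifold with Euler field which is not flat and is not induced by any $(TE)$-structure.
\end{corollary}

\begin{remark}
In canonical coordinates, (\ref{hessian}) describes the connection of the generalized $\epsilon$-system of Lorenzoni--Pedroni and Lorenzoni (\cite{LP, Lorenzoni}), whose flat coordinates are hypergeometric functions. From this point of view, Step 4 is a form of the classical theorem of Schwarz and Klein that Galois coverings of the sphere are inverted by ratios of such functions (\cite{Klein}).
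\end{remark}

\section{The range of the obstruction}\label{sec:range}

In this section, we show that germs with milder singularities than those of $M_\varphi$ are always quantizable, and that in one more dimension the obstruction can appear one order earlier.

\subsection{Spectra with hypersurface singularities}
We regard vector fields as fiberwise linear functions on $T^*M$. The \emph{analytic spectrum} of $M$ is the subspace $L\subset T^*M$ defined by the ideal $I$ generated by $e-1$ and the functions $X\cdot Y-X\circ Y$. It is finite and flat over $M$, and
$$(\cT,\circ)\cong\bigoplus_{\ell}\cO_{L,\ell},$$
where $\ell$ runs over the points of $L$ above the origin. We shall use two known facts. First, by Hertling--Manin--Teleman (\cite{HMT}), condition (\ref{HM}) is equivalent to $\{I,I\}\subset I$. Second, two star products on a holomorphic symplectic germ which quantize the same Poisson bracket are isomorphic, by an isomorphism equal to the identity modulo $\hbar$ (see \cite[Ch.~7]{KS}).

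\begin{theorem}\label{positive}
Let $(M,0)$ be a germ of $F$-manifold of dimension $n$. If $L$ has embedding dimension at most $n+1$ at each point above the origin, then $(M,0)$ is quantizable. This applies if $n\leq2$, and also if $n=3$ and $T_0M\not\cong\bC[p,q]/(p,q)^2$.
\end{theorem}

\begin{proof}
Fix $\ell$. We begin with the usual splitting argument for Lagrangian singularities (cf.\ \cite{Givental, SvS}). If $n\geq2$, then $n+1<2n$, so $I$ contains a function with nonzero differential at $\ell$. Take it as the last momentum $\eta_n$ of a system of Darboux coordinates $(s,\eta)$ centered at $\ell$. The ideal $I$ is stable under $\partial/\partial s_n$, so it has generators independent of $s_n$. It is therefore generated by $\eta_n$ and an ideal $I'$ of functions of the remaining $2n-2$ coordinates. The ideal $I'$ is closed under the Poisson bracket, and it defines a germ of embedding dimension at most $n$.

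Repeating this, we reach Darboux coordinates in which $I$ is generated by $\eta_2,\dots,\eta_n$ and the ideal of a curve in the $(s_1,\eta_1)$-plane. The ring $\cO_{L,\ell}$ is free over $\cO$, so this curve is Cohen--Macaulay. Its ideal is thus generated by one nonzero function $f(s_1,\eta_1)$.

Let $W$ be $\cO_{T^*M,\ell}[[\hbar]]$ with the product $A*B=\sum_\nu\frac{\hbar^{|\nu|}}{\nu!}\,\partial_\eta^\nu A\,\partial_s^\nu B$. Since $A*\eta_j=A\eta_j$, the quotient of $W$ by the left ideal generated by $\eta_2,\dots,\eta_n$ is $\bC\{s,\eta_1\}[[\hbar]]$. The function $f$ commutes with $\eta_2,\dots,\eta_n$, so right multiplication by $f$ is an endomorphism of this module. It is injective modulo $\hbar$. Its cokernel $H_\ell$ is then a left $W$-module which is $\hbar$-adically complete and has no $\hbar$-torsion, and $H_\ell/\hbar H_\ell=\cO_{L,\ell}$.

By the second fact above, $H_\ell$ is also a module for the star product given by the same formula in cotangent coordinates. For that product, vector fields satisfy $X*Y-Y*X=\hbar[X,Y]$. Lemma \ref{module} now applies to $H\coloneqq\bigoplus_\ell H_\ell$.

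For the last assertion, note that the embedding dimension of $L$ at $\ell$ is at most $n$ plus that of the corresponding local factor of $T_0M$. Every local algebra of dimension at most three other than $\bC[p,q]/(p,q)^2$ is generated by one element.
\end{proof}

\subsection{An obstruction at first order}
Fix distinct numbers $a_1,a_2,a_3\in\bC$, and let the indices $i,j,k,l$ now run over $\{1,2,3\}$. On $\bC^4$, with coordinates $(t,x_1,x_2,x_3)$, consider the family of rational functions
$$w(z)=t+\frac12\sum_i\frac{x_i^2}{z-a_i}.$$
For general $x$, this function has four simple critical points in $\bC$. At a critical point $z$, the critical value has derivative $1$ along $\partial_t$ and derivative $p_i=x_i/(z-a_i)$ along $\partial_i$. A nonzero combination of the functions $1$ and $1/(z-a_i)$ has at most three zeros, so the four critical values have independent differentials. We take them as canonical coordinates.

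To compute the product, observe that $(a_i-a_j)p_ip_j=x_jp_i-x_ip_j$, and that the equation of the critical points is $\sum_lp_l^2=0$. Let $Q_j$ be the quadratic polynomial with $Q_j(a_l)=\delta_{jl}$. Multiply the last equation by $Q_j(z)$, and expand $Q_j$ around $a_l$ in the $l$-th term. We obtain
\begin{equation}\label{four}
\partial_i\circ\partial_j=\frac{x_j\partial_i-x_i\partial_j}{a_i-a_j}\quad(i\neq j),\qquad
\partial_j\circ\partial_j=-\sum_lQ_j'(a_l)\,x_l\,\partial_l-\frac{Q_j''}{2}\Big(\sum_lx_l^2\Big)e .
\end{equation}
These formulas are polynomial, so they define a generically semisimple $F$-manifold structure on all of $\bC^4$.

\begin{theorem}\label{firstorder}
The germ at the origin of the $F$-manifold (\ref{four}) has no quantization modulo $\hbar^2$. In particular, it admits no torsion-free connection $\nabla$, flat or not, for which $(\nabla_X\circ)(Y,Z)$ is symmetric.
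\end{theorem}

\begin{proof}
Suppose that a quantization modulo $\hbar^2$ exists. Apply Proposition \ref{normal} with $N=1$, and let $g_{ij}$ be the value of $dt(\Gamma(\partial_i,\partial_j))$ at the origin. All products $\partial_i\circ\partial_j$ vanish at the origin, so (\ref{first}) gives there
$$\Theta^D(\partial_i,\partial_j,\partial_j)+g_{jj}\,\partial_i-g_{ij}\,\partial_j=0 .$$
On the other hand, for $\{i,j,k\}=\{1,2,3\}$, we compute from (\ref{four}) that, at the origin,
$$\Theta^D(\partial_i,\partial_j,\partial_j)=\Big(-Q_j'(a_i)-\frac1{a_i-a_j}\Big)\partial_i=\frac{1}{a_j-a_k}\,\partial_i .$$
Hence $g_{jj}=1/(a_k-a_j)$ for both values of $k\neq j$. This is impossible, as the $a_k$ are distinct.
\end{proof}

\begin{remark}
In all of our counterexamples, the tangent algebra at the origin fails to be a Frobenius algebra. We do not know whether every generically semisimple germ whose tangent algebra is Frobenius is quantizable.
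\end{remark}

\end{document}
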